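\documentclass[a4paper]{amsproc}
\usepackage{amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{known}{Theorem}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\bd}{bd}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bC}{\mathbf{C}}

\begin{document}

\title{A Short Proof of the Helly-type Theorems for Hollow Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swanepoel proved that the boundaries of axis-aligned boxes in $\R^d$ have Helly number $5$ when $d=2$ and $2^d$ when $d\geq 3$, and he determined the collections for which these numbers cannot be lowered.
We give a short, self-contained proof of these results, for finite and infinite collections alike.
One counting lemma yields both Helly numbers and the extremal collections for $d\geq 3$.
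An exchange argument yields the extremal collections in the plane.
\end{abstract}

\maketitle

\section{Notation and Definitions}
We write $\#X$, $\co X$, $\interior X$ and $\bd X$ for the cardinality, convex hull, interior and boundary of $X$.
As in \cite{Swanepoel}, $\Pi(\bS)$ means that the members of a non-empty collection $\bS$ have a common point, and $\Pi(\bS,k)$ means that every $k$ or fewer of them do.
A {\em box} in $\R^d$ is a product of $d$ compact intervals of positive length, and its boundary is a {\em hollow box}.
For a hollow box $D$ we write
\[ \co D=\prod_{i=1}^d[a_i(D),b_i(D)] \]
and call the $i$th factor the {\em $i$th interval} of $D$.
We say that $D$ {\em misses} a point $x$ if $x\notin D$.
Thus $D$ misses a point $x\in\co D$ exactly when $a_i(D)<x_i<b_i(D)$ for all $i$.

Section~\ref{statements} recalls Swanepoel's examples and theorems and compares our proof with his.
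Section~\ref{preparation} contains the counting lemma, and Section~\ref{proofs} completes the proofs.

\section{The Helly-type Theorems}\label{statements}
The model for all results of this kind is the following.
\begin{known}[Helly \cite{Helly}]
For compact convex sets in $\R^d$, $\Pi(\bS,d+1)$ implies $\Pi(\bS)$.\qed
\end{known}
Its many relatives are surveyed in \cite{DGK,BK}.
Convexity can sometimes be traded for algebraic structure, as in Motzkin's theorem on zero sets of polynomials of bounded degree \cite{Motzkin,DF}, or in the next result.
\begin{known}[Maehara \cite{Maehara}]
For collections of $d+3$ or more euclidean spheres in $\R^d$, $\Pi(\bS,d+1)$ implies $\Pi(\bS)$.\qed
\end{known}
Hollow boxes were treated by Swanepoel \cite{Swanepoel}.
Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite{GPPTW} later obtained a qualitative generalization by topological methods, which does not give the exact Helly numbers.
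The lower bounds come from two examples in \cite{Swanepoel}, which we verify for completeness.

\begin{example}\label{facets}
{\em Collections that satisfy $\Pi(\bS,2d)$ and fail $\Pi(\bS,2d+1)$.}

Given a box $Q$ and a point $p\in\interior Q$, we require of a collection $\bS$ of hollow boxes that
\begin{align}
&\bd Q\in\bS,\label{f1}\\
&\text{every other member contains $p$ and a facet of $Q$},\label{f2}\\
&\text{every facet of $Q$ lies in a member other than $\bd Q$}.\label{f3}
\end{align}
For instance, take the boundaries of $Q$ and of the $2d$ boxes $Q\cap\{x_i\leq p_i\}$ and $Q\cap\{x_i\geq p_i\}$.

Suppose that a member $E$ contains $p$ and the facet $F\subseteq\{x_i=c\}$.
For $j\neq i$ the $j$th interval of $E$ has $p_j$ in its interior, so the $i$th interval has endpoints $c$ and $p_i$.
Hence $E$ is disjoint from the facet opposite $F$, and contains the orthogonal projections of $p$ to all other facets.
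Among the $2d+1$ points consisting of $p$ and its projections, each member of $\bS$ therefore misses only one, which gives $\Pi(\bS,2d)$.
On the other hand, $\bd Q$ and $2d$ members supplied by \eqref{f3} have no common point.\qed
\end{example}

\begin{example}\label{vertices}
{\em Collections that satisfy $\Pi(\bS,2^d-1)$ and fail $\Pi(\bS,2^d)$.}

Given a box $Q$, we require of a collection $\bS$ of hollow boxes that
\begin{align}
&\text{the convex hull of every member contains $Q$},\label{v1}\\
&\text{every vertex of $Q$ is missed by some member},\label{v2}\\
&\text{no member misses two vertices of $Q$}.\label{v3}
\end{align}
We may scale so that $Q=[0,1]^d$.
An instance is then given by the boundaries of the $2^d$ boxes whose factors are $[-1,1]$ or $[0,2]$.

Condition \eqref{v3} gives $\Pi(\bS,2^d-1)$.
For each vertex $v$ let $D_v$ be a member missing $v$.
It contains the $d$ neighbours of $v$, so its $i$th interval has $v_i$ as an interior point and $1-v_i$ as an endpoint.
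A common point of the $D_v$ would thus lie in $Q$.
But a point of $Q$ is missed by $D_v$ when $v$ is a vertex nearest to it.\qed
\end{example}

We prove the two theorems of \cite{Swanepoel} in full.
The examples show that the numbers $5$ and $2^d$ in them are sharp.

\begin{theorem}[Swanepoel]\label{plane}
For hollow boxes in $\R^2$,
\[ \Pi(\bS,5)\implies\Pi(\bS). \]
Moreover, every collection that satisfies $\Pi(\bS,4)$ and fails $\Pi(\bS)$ is as in Example~\ref{facets}.
\end{theorem}

\begin{theorem}[Swanepoel]\label{space}
For hollow boxes in $\R^d$ with $d\geq3$,
\[ \Pi(\bS,2^d)\implies\Pi(\bS). \]
Moreover, every collection that satisfies $\Pi(\bS,2^d-1)$ and fails $\Pi(\bS)$ is as in Example~\ref{vertices}.
\end{theorem}

We keep Swanepoel's starting point.
He intersects the convex hulls, selects members that miss the vertices of this intersection, and adds two members for each of the $s$ coordinates left unconstrained; the count $2^{d-s}+2s$ is his.
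The rest of his proof is replaced as follows.
\begin{itemize}
\item We select as few members as possible. Once that number is known to be $2^d$, the description in Theorem~\ref{space} is immediate. This removes the analysis of minimal covers by patterns and of their equality cases \cite[Lemmas 1--3]{Swanepoel}.
\item Rounding a point to a vertex takes the place of the three-part intersection lemma \cite[Lemma 4]{Swanepoel}.
\item In the plane we exchange one of four rectangles at a time. This removes the case analysis on the dimension of the intersection of the hulls, and the separate analysis of the remaining members.
\end{itemize}
No reduction to finite collections is needed.
The first half of the proof of Lemma~\ref{count} is a geometric form of the pure literal rule of Davis and Putnam \cite{DP}.

\section{A Counting Lemma}\label{preparation}
From now on $\bS$ is a collection of hollow boxes in $\R^d$ that satisfies $\Pi(\bS,2)$ and has no common point.
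Put
\[ a_i=\sup_{D\in\bS}a_i(D),\qquad b_i=\inf_{D\in\bS}b_i(D),\qquad B=\bigcap_{D\in\bS}\co D=\prod_{i=1}^d[a_i,b_i]. \]
By $\Pi(\bS,2)$ we have $a_i\leq b_i$, possibly with equality.
The {\em vertices} of $B$ are the points of $\prod_i\{a_i,b_i\}$.
A {\em cover} is a subcollection of $\bS$ such that each vertex of $B$ is missed by one of its members.
Choosing one member for each vertex gives a cover.
Let $m$ be the least size of a cover.

\begin{lemma}\label{count}
There is an $s\in\{0,\dots,d\}$ such that $m\leq2^{d-s}$ and $\Pi(\bS,m+2s)$ fails.
\end{lemma}
\begin{proof}
Let $\bC$ be a cover of size $m$.
Call a coordinate $i$ {\em tight} if $a_i(D)=a_i$ and $b_i(D')=b_i$ for some $D,D'\in\bC$, and {\em slack} otherwise.
Let $s$ be the number of slack coordinates.
After reflections we may assume that $a_i(D)<a_i$ for all slack $i$ and all $D\in\bC$.

Let $V$ be the set of vertices $v$ with $v_i=b_i$ for all slack $i$.
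If $D\in\bC$ misses $v\in V$, then $a_i(D)<a_i\leq b_i<b_i(D)$ for all slack $i$, so $D$ misses every vertex that agrees with $v$ in the tight coordinates.
One member of $\bC$ for each $v\in V$ therefore suffices for a cover, and $m\leq\#V\leq2^{d-s}$.

Next, $Z=\bigcap_{D\in\bC}D$ is disjoint from $B$.
Indeed, given $x\in Z\cap B$, round down to $a_i$ every coordinate with $a_i<x_i<b_i$.
No coordinate equal to some $a_i(D)$ or $b_i(D)$ is changed, so we obtain a vertex of $B$ in $Z$, although $\bC$ is a cover.

Since $Z$ is compact, it is also disjoint from $B'=\prod_i[a_i-\delta,b_i+\delta]$ for some $\delta>0$.
For each slack $i$, add to $\bC$ members $D,D'\in\bS$ with $a_i(D)>a_i-\delta$ and $b_i(D')<b_i+\delta$.
For tight $i$, such members are already present.
We now have at most $m+2s$ members, and their intersection lies in $Z\cap B'=\emptyset$.
\end{proof}

\section{Proofs of Theorems~\ref{plane} and \ref{space}}\label{proofs}
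One further lemma is needed, and only for the extremal collections in the plane.
For a box $Q$ let $\bS_Q=\{E\in\bS: Q\not\subseteq\co E\}$.

\begin{lemma}\label{exchange}
Let $d=2$, assume $\Pi(\bS,4)$, and let $Q$ be a box with $\bd Q\in\bS$ and $B\subseteq\interior Q$.
Then there is a point $p\in\interior Q$ such that every member of $\bS_Q$ contains $p$ and a side of $Q$.
Also, each side of $Q$ lies in one member of $\bS_Q$ and is disjoint from another.
\end{lemma}
\begin{proof}
Write $Q=[u_1,w_1]\times[u_2,w_2]$.
Say that $E$ {\em cuts off} the right side of $Q$ if $b_1(E)<w_1$, and likewise for the other three sides.
A member is disjoint from any side that it cuts off, and $\bS_Q$ consists of the members that cut off some side.
Since $B\subseteq\interior Q$, each side $F$ is cut off by some $E_F\in\bS$.
Choose these four members arbitrarily.

For each side $G$, the three members $E_F$ with $F\neq G$ have a common point on $\bd Q$.
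This point is on no side but $G$, so it is in the relative interior of $G$.
Thus each $E_F$ meets the relative interiors of the three sides other than $F$.
If, say, $F$ is the right side, the points on the top and bottom sides give
\[ a_2(E_F)\leq u_2,\qquad w_2\leq b_2(E_F),\qquad u_1<b_1(E_F)<w_1, \]
and the point on the left side then forces $a_1(E_F)=u_1$.
By symmetry, every $E_F$ contains the side opposite $F$, and coincides within $\interior Q$ with a line $\ell_F$ parallel to $F$.

The four $E_F$ have a common point $p$.
It lies in $\interior Q$, because all sides are cut off, and hence on all four lines $\ell_F$.
Any three of these lines include a horizontal and a vertical one, and so determine $p$.
Therefore $p$ stays the same when a single $E_F$ is exchanged for another member that cuts off $F$.
Every member of $\bS_Q$ can be brought in by one such exchange, so it contains $p$ and a side of $Q$.
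\end{proof}

\begin{proof}[Proof of Theorem~\ref{space}]
Suppose that $\Pi(\bS,2^d-1)$ holds and $\Pi(\bS)$ fails.
Lemma~\ref{count} gives
\[ 2^d\leq m+2s\leq2^{d-s}+2s. \]
The right-hand side is convex in $s$, so for $1\leq s\leq d$ it is at most $\max\{2^{d-1}+2,\,2d+1\}$, which is less than $2^d$ as $d\geq3$.
Hence $s=0$ and $m=2^d$.
In particular $\Pi(\bS,2^d)$ fails, which proves the first assertion.

If $B$ had fewer than $2^d$ vertices, or if one member missed two of them, there would be a cover with fewer than $2^d$ members.
So $B$ is a box, and \eqref{v1}--\eqref{v3} hold with $Q=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
Suppose that $\Pi(\bS,4)$ holds and $\Pi(\bS)$ fails.
Lemma~\ref{count} gives $5\leq m+2s\leq2^{2-s}+2s$, which forces $s=2$ and $m=1$.
In particular $\Pi(\bS,5)$ fails, which proves the first assertion.

As $m=1$, a single member $\bd Q$ misses all vertices of $B$, so $B\subseteq\interior Q$.
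By Lemma~\ref{exchange}, conditions \eqref{f1}--\eqref{f3} hold provided that $\bd Q$ is the only member outside $\bS_Q$.
Any other such member would be the boundary of a box $Q'\supsetneq Q$.
The lemma applied to $Q'$ would then give a point common to all members of $\bS_{Q'}\supseteq\bS_Q\cup\{\bd Q\}$.
This is impossible, since each side of $Q$ is disjoint from some member of $\bS_Q$.
\end{proof}

\end{document}
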